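\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Th}{\Theta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\XB}{X_{\mathrm B}}
\newcommand{\XH}{X_{\mathrm H}}
\newcommand{\muB}{\mu_{\mathrm B}}
\newcommand{\muH}{\mu_{\mathrm H}}
\newcommand{\norm}[1]{\lVert#1\rVert_{\mathrm F}}

\begin{document}

\title[Lattices in dimension ten]{On lattice and non-lattice minimizers in dimension ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma(L)$ be the Hermite invariant of a lattice $L$, and let $\gamma_n$
be its maximum in dimension $n$. Let (R) be the statement that the third
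densest extreme lattice in dimension nine has $\gamma<2(32/45)^{1/9}=1.9256\ldots$.
We prove, without computer assistance, that (R) implies
\[
 \gamma_{10}<2\,(64/45)^{1/8}=2.0900\ldots<40^{1/5}.
\]
The last number is the value reached by Best's non-lattice packing. Hence,
given (R), no densest sphere packing of $\R^{10}$ is a lattice packing.
Moreover, no lattice then minimizes the theta energy among periodic
configurations at large or small scales, or the Epstein energy at large
exponents. Statement (R) is a finite assertion about the published list of
nine-dimensional perfect forms. The ranking of Marcotte and Torquato gives
$1.912$ for the invariant in question. That ranking is numerical and we have
not checked it against the complete list, so the consequences are
conditional on this one check.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

In this paper, we compare lattices with general periodic configurations for
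the theta energy, the Epstein energy and their common limit, the sphere
packing problem. We want to know whether the best lattice can be worse than
a non-lattice configuration already at leading order, and we study this
question in dimension ten.

We begin with notation. For a lattice $L$ of rank $n$, let $\min L$ be the
least squared length of a nonzero vector, $\det L$ the determinant of a Gram
matrix, and $L^*$ the dual lattice. Put
\[
 \gamma(L)=\frac{\min L}{(\det L)^{1/n}},\qquad \gamma_n=\max_L\gamma(L).
\]
The associated packing has center density $(\gamma(L)/4)^{n/2}$. A lattice is
\emph{extreme} if it is a local maximum of $\gamma$. For a symmetric matrix
$Q$, we write $Q[x]=x^TQx$ and $\norm Q^2=\tr Q^2$.

Let $X=\bigcup_{j=1}^N(x_j+\Gamma)\subset\R^{10}$ be a periodic configuration
with one point per unit volume. Its theta and Epstein energies are
\begin{align}
 \Th(\alpha,X)&=\frac1N\sum_{j=1}^N\sum_{x\in X}e^{-\pi\alpha|x-x_j|^2},
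 &&\alpha>0,\label{eq:theta}\\
 E(X,s)&=\frac1N\sum_{j=1}^N\sum_{x\in X\setminus\{x_j\}}|x-x_j|^{-2s},
 &&s>5.\label{eq:epstein}
\end{align}
For $N=1$, these are the lattice functions of \cite{SS,LW3}.

Our two competitors have the form $t(\mathcal C+2\Z^{10})$, where
$\mathcal C\subset\{0,1\}^{10}$ and $t^{10}=|\mathcal C|/2^{10}$.
For $\XB$, the set $\mathcal C$ is Best's code, which has $40$ words and
minimum Hamming distance $4$; see \cite{Best} and \cite[Chapter~5]{CS}.
For $\XH$, which is due to Park \cite{Park}, we delete two columns from a
Hadamard matrix of order $12$, take the $12$ rows and their negatives, and
replace the entries $1,-1$ by $0,1$. Set
\begin{equation}\label{eq:constants}
\begin{gathered}
 \gamma_*=2(64/45)^{1/8}=2.090022\ldots,\\
 \muB=40^{1/5}=2.091279\ldots,\qquad
 \muH=(128/3)^{1/5}=2.11844\ldots.
\end{gathered}
\end{equation}
The least squared distance in $\XB$ is $\muB$, so $\XB$ gives a packing of
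center density $5/128$.

We also need two lattices in dimension nine. Stacking copies of $E_8$ over
deep holes gives $\Lambda_9$, and stacking them over shallow holes gives a
lattice which we call $\Lambda_9'$. At minimum $2$, their determinants are
$1$ and $10/9$. Coordinates are given in Section~\ref{sec:layers}.

\subsection{Main results}
The first theorem is unconditional. It shows that a ten-dimensional lattice
as dense as $\XB$ would force the existence of a new, very dense, extreme
lattice in dimension nine.

\begin{theorem}[Reduction to dimension nine]\label{thm:reduction}
If $\gamma_{10}\ge\gamma_*$, then there is an extreme lattice $M$ of rank
nine with
\[
 \min M=2,\qquad \det M\le\frac{45}{32},
\]
which is isometric to neither $\Lambda_9$ nor $\Lambda_9'$.
\end{theorem}

Dutour Sikiri\'c and van Woerden \cite{DvW} have enumerated all perfect
lattices of rank nine, among them the $7\,338\,582$ extreme ones, and have
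made the list public. Thus the following statement can be decided by
reading determinants from existing data.

\medskip
\noindent\textbf{Statement (R).}
\emph{Every extreme lattice of rank nine with minimum $2$ and determinant at
most $45/32=1.40625$ is isometric to $\Lambda_9$ or $\Lambda_9'$.}
\medskip

Table~\ref{tab:ranking} shows the three densest extreme lattices according
to Marcotte and Torquato \cite[Tables~II and~III]{MT}. Their ranking implies
(R) with room to spare.

\begin{table}[ht]\centering
\caption{The ranking of \cite{MT} in dimension nine, and the threshold in (R).}
\label{tab:ranking}
\begin{tabular}{@{}lcccc@{}}\toprule
Lattice&Kissing number&Packing density&$\det$ at minimum $2$&$\gamma$\\\midrule
$\Lambda_9$&$272$&$0.1458$&$1$&$2$\\
$\Lambda_9'$&$258$&$0.1383$&$10/9$&$1.977$\\
threshold&&$0.1229$&$45/32$&$1.926$\\
$K_9^2$&$198$&$0.1190$&$1.50$&$1.912$\\\bottomrule
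\end{tabular}
\end{table}

However, \cite{MT} used a randomized search, which does not prove that
nothing was missed, and we have not inspected the data files of \cite{DvW}.
\emph{We therefore do not claim a proof of} (R), \emph{and the next two
theorems are conditional on it.} The remaining check is described in
Appendix~\ref{app:R}.

\begin{theorem}[Sphere packing in dimension ten]\label{thm:packing}
Assume \textup{(R)}. Then every lattice packing of $\R^{10}$ has center
density less than
\[
 \frac1{32}\Bigl(\frac{64}{45}\Bigr)^{5/8}=0.03894\ldots<\frac5{128}.
\]
In particular, no densest sphere packing of $\R^{10}$ is a lattice packing.
\end{theorem}

For the energies, lattices fail at both ends of the range of scales, and
they fail by an exponential factor.

\begin{theorem}[Theta and Epstein energies in dimension ten]\label{thm:energy}
Assume \textup{(R)}, and let $L\subset\R^{10}$ be any lattice of covolume one.
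\begin{itemize}
\item[(1)] If $\alpha\ge1$, then
$\Th(\alpha,\XB)-1\le8000\,e^{-\pi\alpha/800}\bigl(\Th(\alpha,L)-1\bigr)$.
\item[(2)] If $\alpha\le1$, then
$\Th(\alpha,\XH)-\alpha^{-5}\le8000\,e^{-\pi/(36\alpha)}\bigl(\Th(\alpha,L)-\alpha^{-5}\bigr)$.
\item[(3)] If $s\ge10$, then $E(\XB,s)\le5^{10}e^{-3s/5000}E(L,s)$.
\end{itemize}
Consequently, no lattice minimizes \eqref{eq:theta} among periodic
configurations when $\alpha\ge2300$ or $\alpha\le1/105$, and no lattice
minimizes \eqref{eq:epstein} when $s\ge27000$.
\end{theorem}

These statements contrast with what is known in other dimensions. The
sphere packing problem has been solved in dimensions $1,2,3,8$ and $24$
\cite{Hales,Via,CKMRV1}, and in each case a lattice is optimal. In dimensions
$8$ and $24$, a single lattice minimizes the theta energy at every scale
among all configurations \cite{CKMRV2}; the same has been announced in the
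plane \cite{OpenAI}. In dimensions three and four, Luo and Wei \cite{LW3,LW4}
have determined the minimizers among lattices, as conjectured by Sarnak and
Str\"ombergsson \cite{SS}.

Lattice packings have long been expected to be suboptimal in some
dimension, and Best's packing makes dimension ten the first candidate. To
our knowledge this has not been proved in any dimension. The obstacle is the
upper bound for lattices. Mordell's inequality \cite{Mordell} and the value
$\gamma_9=2$ from \cite{DvW} give only $\gamma_{10}\le2^{9/8}=2.181\ldots$,
and the recent lattice bounds of Zubrilina \cite{Zub} do not improve this.

For energies, Cohn and Kumar \cite{CK} and Cohn, Kumar and Sch\"urmann
\cite{CKS} found non-lattice configurations which improve on the expected
lattices, for example in dimensions five and seven. In the limits
$\alpha\to\infty$ and $\alpha\to0$, those configurations have the same
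exponential rate as the best lattice. Park \cite{Park} showed that $\XH$ has
a larger spectral gap than the dual of the densest known lattice, and left
open the comparison with all lattices. Theorem~\ref{thm:energy}(2) gives
that comparison under (R).

\subsection{Proof strategy and context}\label{sec:strategy}
Let $L$ be a densest lattice of rank ten, with minimum $2$ and determinant
$D$, and let $M$ be a hyperplane section of least determinant. Mordell's
argument gives $\det M\le2D^{4/5}$. Suppose that $M$ is a stack of
eight-dimensional layers with squared spacing $H$. Since no section of $L$
is denser than $M$, the two-dimensional step of Korkine--Zolotareff
reduction gives
\begin{equation}\label{eq:KZ}
 H\det M\le\tfrac43D.
\end{equation}
Thus the layers of $M$ must be close together.

We show, on the other hand, that the layers are far apart whenever $M$ is
comparable with $\Lambda_9$ or $\Lambda_9'$ in the sense of Voronoi's theory
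\cite{Vor}. The comparison is a single trace inequality, and it allows
squared lengths to change by a factor larger than two. We therefore need a
bound for the covering radius of a strongly deformed $E_8$. The infinitesimal
behaviour of this covering radius was studied in \cite{SV,DSV}.

Voronoi's theory compares $M$ with a perfect form, whereas (R) concerns only
extreme forms. We close this gap with two identities between the roots of
$E_8$, which prevent new minimal vectors from appearing in the relevant
range of determinants.

\subsection{Outline of the paper}
In Section~\ref{sec:geometry}, we recall the facts about perfect forms that
we use, introduce layer coordinates and prove some eigenvalue estimates.

In Section~\ref{sec:spacing}, we bound the covering radius of a deformed
$E_8$ and deduce the lower bound for the layer spacing.

In Section~\ref{sec:perfect}, we pass from extreme forms to perfect forms.

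In Section~\ref{sec:global}, we prove the three main theorems. Statement (R)
is not used before that section.

In Appendix~\ref{app:finite}, we list the scalar inequalities and describe
the check of (R).

\section{Perfect forms and lattice geometry}\label{sec:geometry}

This section contains the common preparations. The main points are the
trace comparison in Lemma~\ref{lem:voronoi}, the coordinates
\eqref{eq:layer}, and the eigenvalue bounds in Lemma~\ref{lem:eigen}.

\subsection{Comparison with perfect forms}
Fix a lattice $Z\subset\R^9$ of covolume one. Every lattice of rank nine is
isometric to $Z$ equipped with a positive definite form $G$, and its
determinant is then $\det G$. We write $\min G$ for the minimum and $\Min G$
for the set of vectors attaining it. The form $G$ is \emph{perfect} if no
nonzero quadratic form vanishes on $\Min G$. Its \emph{domain} is the convex
cone generated by the matrices $zz^T$, $z\in\Min G$.

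We use the following results of Voronoi \cite{Vor}; see
\cite[Chapters~3 and~7]{Mar} or \cite[Section~3.1]{Sch}. Perfect forms are
always scaled to have minimum $2$.
\begin{itemize}
\item[(V1)] There are finitely many perfect forms up to isometry, and every
positive definite matrix lies in the domain of a perfect form.
\item[(V2)] A form $G$ is extreme if and only if it is perfect and $G^{-1}$
lies in the interior of its domain.
\item[(V3)] Let $G$ be perfect, and let $S$ be an inner normal to a facet of
its domain. If $S$ is not positive semidefinite, then $G+tS$ is perfect, of
minimum $2$, for some $t>0$.
\end{itemize}

\begin{lemma}[Trace comparison]\label{lem:voronoi}
Let $\min G\ge2$. There is a perfect form $P$ such that
\begin{equation}\label{eq:trace}
 \tr(G^{-1}P)\le9,\qquad \det P\le\det G.
\end{equation}
If $G$ is perfect but not extreme, then $P$ can be chosen so that, in
addition, $\det P<\det G$ and every quadratic form vanishing on
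$\Min G\cap\Min P$ is a multiple of $P-G$.
\end{lemma}
\begin{proof}
By (V1), we may write $G^{-1}=\sum c_zzz^T$, where $c_z\ge0$ and $z$ runs
over $\Min P$ for a perfect form $P$. Then
\[
 \tr(G^{-1}P)=2\sum c_z\le\sum c_zG[z]=9.
\]
The arithmetic--geometric mean inequality gives $\det P\le\det G$, with
equality only if $P=G$.

Now let $G$ be perfect but not extreme. By (V2), some facet of its domain
has an inner normal $S$ with $\tr(G^{-1}S)\le0$. Such an $S$ is not positive
semidefinite. Take $P=G+tS$ as in (V3). Then \eqref{eq:trace} holds, and
$\det P<\det G$ because $P\ne G$. The vectors $z\in\Min G$ with $S[z]=0$
belong to $\Min P$, and their matrices $zz^T$ span the hyperplane orthogonal
to $S$. This proves the last assertion.
\end{proof}

\subsection{Layer coordinates and the reference lattices}\label{sec:layers}
Let $e_1,\ldots,e_8$ be the standard basis of $\R^8$, let $D_8$ be the lattice
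of integer vectors with even coordinate sum, and put
$v=(\frac12,\ldots,\frac12)$. We realize $E_8$ and one of its translates as
\[
 E_8=D_8\cup(D_8+v-e_1),\qquad C=E_8+e_1=(D_8+e_1)\cup(D_8+v).
\]
The \emph{roots} are the vectors of $E_8$ of squared length $2$. All other
nonzero vectors of $E_8$ have squared length at least $4$. The squared
lengths in $C$ are positive integers. The value $1$ is taken at the vectors
$\pm e_i$. The value $2$ is taken on the set $C_2$ of vectors
$(\pm\frac12,\ldots,\pm\frac12)$ with an even number of minus signs.

The Delaunay cells of $C$ are of two kinds
\cite[Chapter~4, Section~8.1, and Chapter~21]{CS}. Up to isometries of $C$,
they are the cross-polytope with vertices $\pm e_i$ and the regular simplex
with vertices $e_1,\ldots,e_8,v$. Their centers are $0$ and $v/3$, and their
squared circumradii are $1$ and $8/9$.

From now on we take
\[
 Z=\{(x,k):k\in\Z,\ x\in E_8+ke_1\}.
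\]
Completing the square, we write each positive definite form uniquely as
\begin{equation}\label{eq:layer}
 G[(x,k)]=Q[x-ky]+Hk^2,\qquad \det G=H\det Q,
\end{equation}
with $Q$ positive definite, $y\in\R^8$ and $H>0$. We abbreviate this as
$G=(Q,y,H)$. The number $H$ is the squared spacing of the layers. The
lattices $\Lambda_9$ and $\Lambda_9'$ correspond to
\[
 P_1=(I,0,1),\qquad P_2=(I,v/3,10/9).
\]
On the layer $k=1$, we have
\begin{equation}\label{eq:firstlayer}
 P_1[(x,1)]=|x|^2+1,\qquad P_2[(x,1)]=|x|^2+1-\lambda(x),
\end{equation}
where $\lambda(x)=(x_1+\cdots+x_8-1)/3$ is the barycentric coordinate
belonging to the vertex $v$ of the simplex. For $P=(I,y_0,h)$, the
substitution $x\mapsto x+ky$ gives
\begin{equation}\label{eq:traceformula}
 \tr(G^{-1}P)=\tr Q^{-1}+\frac{h+|y-y_0|^2}{H}\ge\tr Q^{-1}+\frac hH.
\end{equation}

\begin{lemma}[Perfect forms containing $E_8$]\label{lem:E8}
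A perfect form $G=(I,y,H)$ is isometric to $P_1$ or $P_2$.
\end{lemma}
\begin{proof}
The covering radius of $C$ is $1$, so $H\ge1$. Hence the minimal vectors
have $|k|\le1$. Let $V$ be the set of $x\in C$ with $(x,1)\in\Min G$. If $V$
were contained in an affine hyperplane $a\cdot x=a_0$, the nonzero form
\begin{equation}\label{eq:slide}
 (x,k)\longmapsto k(a\cdot x-a_0k)
\end{equation}
would vanish on $\Min G$, contrary to perfection. Thus $V$ spans $\R^8$
affinely. It consists of the points of $C$ nearest to $y$, so it is the
vertex set of a Delaunay cell with center $y$. The two kinds of cell give
$P_1$ and $P_2$.
\end{proof}

\subsection{Eigenvalue estimates}
For $q>0$, define the nonnegative functions
\[
 \psi(q)=\log q+q^{-1}-1,\qquad \chi(q)=q+q^{-1}-2=\frac{(q-1)^2}{q}.
\]
Both vanish at $1$, and $\chi'/\psi'=q+1$ is increasing. By the monotone form
of l'H\^opital's rule, $\chi/\psi$ is increasing on $(0,\infty)$, with the
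value $2$ at $q=1$. Evaluation at two points gives
\begin{equation}\label{eq:chipsi}
 \chi(q)\le2.515\,\psi(q)\quad(q\le1.86),\qquad
 \chi(q)\le2.91\,\psi(q)\quad(q\le2.61).
\end{equation}
If $A$ is a positive definite $n\times n$ matrix with eigenvalues $q_i$, and
$\sigma=n-\tr A^{-1}$, then
\begin{equation}\label{eq:sums}
 \sum_i\psi(q_i)=\log\det A-\sigma,\qquad
 \tr A=n+\sigma+\sum_i\chi(q_i).
\end{equation}

\begin{lemma}[Reversal of the trace inequality]\label{lem:eigen}
Let $A$ be a positive definite $9\times9$ matrix with $\tr A^{-1}\le9$ and
$\det A\le45/32$. Then all eigenvalues of $A$ exceed $1/2$, and $\tr A<10$.
\end{lemma}
\begin{proof}
If $A^{-1}$ had an eigenvalue $b\ge2$, we would have
\[
 \det A^{-1}\le b\Bigl(\frac{9-b}8\Bigr)^8\le2\Bigl(\frac78\Bigr)^8<\frac{32}{45}.
\]
This proves the first assertion. For the second, note that $\sigma\ge0$ and
$\sum\psi(q_i)\le0.341-\sigma$. Since $\psi(2.61)>0.341$, all eigenvalues are
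less than $2.61$. By \eqref{eq:chipsi} and \eqref{eq:sums},
\[
 \tr A\le9+\sigma+2.91(0.341-\sigma)<10.\qedhere
\]
\end{proof}

\section{Covering radius and layer spacing}\label{sec:spacing}

The two results of this section are the following. The first is the
inequality that will contradict \eqref{eq:KZ}.

\begin{theorem}[Lower bound for the layer spacing]\label{thm:spacing}
Let $G=(Q,y,H)$ satisfy
\[
 \min G\ge2,\qquad \det G\le\frac{45}{32},\qquad \tr Q^{-1}+\frac1H\le9.
\]
Then $H\det G\ge55/64$.
\end{theorem}

Layers can be close together only if they have deep holes. We therefore
estimate the squared covering radius
\[
 R(Q)=\max_{y\in\R^8}\ \min_{x\in C}\ Q[x-y].
\]

\begin{proposition}[Covering radius of a deformed $E_8$]\label{prop:cover}
Let $Q$ be a positive definite $8\times8$ matrix, and put
\[
 \tau=\tfrac18\tr Q^{-1},\qquad \ell=\log\det Q+8\log\tau.
\]
Then $\ell\ge0$. If $\ell\le0.171$, then
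\begin{equation}\label{eq:cover}
 R(Q)\le\frac{1+1.6\,\ell}{\tau}.
\end{equation}
\end{proposition}

We prove the proposition first.

\subsection{Averaging over the Delaunay cells}
The idea is to average over the vertices of a cell of the undeformed
lattice. If $y=\sum p_ix_i$ is a convex combination of points of $C$, then
for every $c\in\R^8$,
\begin{equation}\label{eq:average}
 \min_{x\in C}Q[x-y]\le\sum_ip_iQ[x_i-y]=\sum_ip_iQ[x_i-c]-Q[y-c].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
The number $\ell$ is invariant under scaling of $Q$, and both sides of
\eqref{eq:cover} are homogeneous of degree one. We may thus assume that
$\tau=1$. By \eqref{eq:sums}, the eigenvalues of $Q$ satisfy
$\sum\psi(q_i)=\ell$. In particular, $\ell\ge0$.

We first bound the spectrum. The largest eigenvalue $q\ge1$ satisfies
\[
 e^{-\ell}=\det Q^{-1}\le\frac1q\Bigl(\frac{8-1/q}{7}\Bigr)^7.
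\]
The right side decreases for $q\ge1$ and is less than $e^{-0.172}$ at
$q=1.86$. Hence $q<1.86$, and \eqref{eq:chipsi}--\eqref{eq:sums} give
\begin{equation}\label{eq:spec1}
 8\le\tr Q\le8+2.515\,\ell,\qquad (q_i-1)^2\le4.68\,\psi(q_i).
\end{equation}
Let $1/b\le1$ be the smallest eigenvalue. From $\log b\le(b-b^{-1})/2$, we
obtain
\[
 \frac{(b-1)^2}{2b}\le\psi(1/b)\le\ell.
\]
It follows that $b<1.8$. Put $S=\sum_i\max(q_i-1,0)^2$. The smallest
eigenvalue does not contribute to $S$, and therefore
\begin{equation}\label{eq:spec2}
 bS\le4.68\Bigl(b\ell-\frac{(b-1)^2}2\Bigr)
 \le4.68\Bigl(\ell+\frac{\ell^2}2\Bigr)\le5.09\,\ell.
\end{equation}

Suppose that $y$ lies in a cross-polytope with center $c$. Use orthonormal
coordinates along its axes, and write $y=c+t$, where $\sum|t_i|\le1$. Give
weight $|t_i|$ to the vertex on the $i$th axis having the sign of $t_i$, and
distribute the remaining weight equally over all sixteen vertices. The
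barycenter is $y$. With $\bar q=\frac18\tr Q\ge1$, the right side of
\eqref{eq:average} equals
\[
 \bar q+\sum_i|t_i|(Q_{ii}-\bar q)-Q[t].
\]
The diagonal of $Q$ is majorized by its spectrum, so
$\sum_i\max(Q_{ii}-1,0)^2\le S$. By the Cauchy--Schwarz inequality,
\eqref{eq:spec1} and \eqref{eq:spec2}, the last expression is at most
\[
 \bar q+|t|\sqrt S-\frac{|t|^2}b\le\bar q+\frac{bS}4
 \le1+(0.315+1.273)\,\ell\le1+1.6\,\ell.
\]

Suppose next that $y=c+t$ lies in a simplex with center $c$ and vertices
$c+u_i$, $1\le i\le9$. Then
\[
 \sum_iu_i=0,\qquad \sum_iu_iu_i^T=I,\qquad |u_i|^2=\frac89,
\]
and the barycentric coordinates of $y$ are $p_i=\frac19+u_i\cdot t$. With
$A=Q-I$, the right side of \eqref{eq:average} equals
\[
 \frac19\tr Q+\sum_i(u_i\cdot t)A[u_i]-Q[t].
\]
Here $\sum_i(u_i\cdot t)^2=|t|^2$ and
$\sum_iA[u_i]^2\le\frac89\sum_i|Au_i|^2=\frac89\norm A^2$. Also
$\norm A^2\le4.68\,\ell$ by \eqref{eq:spec1}. Maximizing in $|t|$ as before,
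we obtain the upper bound
\[
 \frac19\tr Q+\frac29\,b\norm A^2\le\frac89+(0.28+1.872)\,\ell\le1+1.6\,\ell.
\]
The last step uses $\ell\le0.171$. The cells cover $\R^8$, so the proof is
complete.
\end{proof}

\subsection{The layer spacing}
We now prove Theorem~\ref{thm:spacing}.

\begin{proof}
Assume that $H\det G<55/64$, and put $\beta=1/H\in(0,9)$. Since
$\det Q=\beta\det G$, we have
\[
 \det Q\le d(\beta):=\min\Bigl\{\frac{55}{64}\beta^2,\ \frac{45}{32}\beta\Bigr\},
 \qquad \tau\le\tau_0:=\frac{9-\beta}8.
\]
Consequently,
\[
 0\le\ell\le\ell_0(\beta):=\log d(\beta)+8\log\frac{9-\beta}8.
\]
The two branches of $d$ meet at $\beta_0=18/11$. The function $\ell_0$
increases on $(0,\beta_0]$ and decreases on $[\beta_0,9)$. It is negative at
$1$ and at $2$, and $\ell_0(\beta_0)<0.171$. Hence $1<\beta<2$, and
Proposition~\ref{prop:cover} applies.

Because $G[(x,1)]\ge2$ for every $x\in C$, we have $R(Q)\ge2-H$. Thus
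\[
 2-\frac1\beta\le\frac{1+1.6(\log d(\beta)+8\log\tau)}{\tau}
 \le\frac{1+1.6\,\ell_0(\beta)}{\tau_0}.
\]
For the second inequality, observe that the middle expression increases with
$\tau$ as long as its numerator is less than $12.8$. Multiplying by $\tau_0$,
we obtain $F(\beta)\le0$, where
\[
 F(\beta)=h(\beta)-1.6\,\ell_0(\beta),\qquad
 h(\beta)=\frac{11}8-\frac\beta4-\frac9{8\beta}.
\]

It remains to show that $F>0$ on $[1,2]$. On $[1,\beta_0]$,
\[
 F''(\beta)=-\frac9{4\beta^3}+1.6\Bigl(\frac2{\beta^2}+\frac8{(9-\beta)^2}\Bigr)>0,
\]
and the left derivative at $\beta_0$ is
$\frac{49}{288}-1.6\cdot\frac{11}{81}<0$. So $F$ decreases on this interval.
On $[\beta_0,2]$, the function $h$ increases and $\ell_0$ decreases, so $F$
increases. Finally,
\[
 F(\beta_0)>\frac{49}{176}-1.6\cdot0.171>0.
\]
This contradiction proves the theorem.
\end{proof}

\section{From extreme forms to perfect forms}\label{sec:perfect}

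The result of this section shows that (R) automatically extends to all
perfect forms.

\begin{proposition}[The densest exception is extreme]\label{prop:perfect}
Suppose that some perfect form of determinant at most $45/32$ is isometric to
neither $P_1$ nor $P_2$. Then any such form of least determinant is extreme.
\end{proposition}

We begin with the inequalities which keep the vectors $(w,1)$, $w\in C_2$,
from becoming minimal.

\subsection{Two root identities}

\begin{lemma}[Lower bounds on $C_2$]\label{lem:roots}
Suppose that $Q[r]\ge2$ for every root $r$. For $w\in C_2$ and
$1\le j\le8$, put
\[
 W_j(w)=Q[w]-Q_{jj}-\frac12\sum_{i=1}^8(Q_{ii}-Q_{jj})
 =Q[w]+3Q_{jj}-\frac12\tr Q.
\]
Then
\begin{equation}\label{eq:W}
 W_j(w)\ge9-\tr Q,\qquad W_j(w)\ge4+3Q_{jj}-\frac34\tr Q.
\end{equation}
\end{lemma}
\begin{proof}
Set $f_i=2w_ie_i$, so that $f_i=\pm e_i$ and $\sum_if_i=2w$. The vectors
$w-f_i$ are roots, and so are the vectors $f_i+f_j$ with $i\ne j$. Expanding
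the quadratic form, we find
\begin{align*}
 Q[w-f_j]+\frac12\sum_{i\ne j}Q[f_i+f_j]&=Q[w]+3Q_{jj}+\frac12\tr Q,\\
 \sum_{i=1}^8Q[w-f_i]&=4Q[w]+\tr Q.
\end{align*}
The left sides are at least $9$ and $16$, respectively. This gives
\eqref{eq:W}.
\end{proof}

\subsection{Neighbours of the reference forms}
We now prove Proposition~\ref{prop:perfect}.

\begin{proof}
Let $G$ be an exception of least determinant, and assume that it is not
extreme. Let $P$ be given by the second part of Lemma~\ref{lem:voronoi}.
Since $\det P<\det G$, the form $P$ is isometric to $P_1$ or $P_2$. After a
change of basis of $Z$, we may assume that $P\in\{P_1,P_2\}$. Write
$G=(Q,y,H)$. Then $Q[r]\ge2$ for every root $r$.

Let $V$ be the set of $x\in C$ with $(x,1)\in\Min G\cap\Min P$. If $V$ lay in
an affine hyperplane, a form \eqref{eq:slide} would vanish on
$\Min G\cap\Min P$ and would be a multiple of $P-G$. Then $Q=I$, which
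Lemma~\ref{lem:E8} excludes. Hence $V$ spans $\R^8$ affinely.

We shall show that $\Min G\subset\Min P$. By perfection this forces $G=P$,
which is the desired contradiction. Lemma~\ref{lem:eigen}, applied to
$P^{-1/2}GP^{-1/2}$, gives
\begin{equation}\label{eq:near}
 P[z]<4\quad(z\in\Min G),\qquad \tr(P^{-1}G)<10.
\end{equation}
Thus a minimal vector of $G$ has $|k|\le1$, and it is a root if $k=0$. Only
the vectors $(x,1)$ remain to be considered. We distinguish two cases.

\emph{Case 1: $P=P_1$.} Here $V\subset\{\pm e_1,\ldots,\pm e_8\}$. A subset
without an opposite pair lies in a hyperplane $\sum\pm x_i=1$, so $V$
contains $\pm e_j$ for some $j$. Write
\[
 G[(x,1)]=Q[x]+2a\cdot x+c.
\]
The equalities at $\pm e_j$ give $c=2-Q_{jj}$. The inequalities
$G[(\pm e_i,1)]\ge2$ then give $2|a_i|\le Q_{ii}-Q_{jj}$ for every $i$.
Therefore
\[
 G[(w,1)]-2\ge W_j(w)\qquad(w\in C_2).
\]
Since $\tr(P_1^{-1}G)=\tr Q+c$, the trace bound in \eqref{eq:near} reads
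$\tr Q<8+Q_{jj}$. If $Q_{jj}\le1$, the first inequality in \eqref{eq:W} gives
$W_j(w)>0$. If $Q_{jj}>1$, the second gives $W_j(w)>\frac94Q_{jj}-2>0$. So no
vector $(w,1)$ with $w\in C_2$ is minimal for $G$.

By \eqref{eq:firstlayer} and \eqref{eq:near}, a minimal vector $(x,1)$ has
$|x|^2<3$. It must therefore have $x=\pm e_i$, and it belongs to $\Min P_1$.

\emph{Case 2: $P=P_2$.} Here $V=\{e_1,\ldots,e_8,v\}$. We first prove that
\begin{equation}\label{eq:trQ}
 \tr Q<9.
\end{equation}
Put $\sigma=8-\tr Q^{-1}$. By \eqref{eq:trace} and \eqref{eq:traceformula},
we have $10/(9H)\le1+\sigma$. Hence
$\det Q=\det G/H\le\frac{81}{64}(1+\sigma)$, and the eigenvalues of $Q$
satisfy
\[
 \sum_i\psi(q_i)\le\log\frac{81}{64}+\log(1+\sigma)-\sigma\le\log\frac{81}{64}.
\]
In particular, they are less than $2.61$. By \eqref{eq:chipsi} and
\eqref{eq:sums},
\[
 \tr Q-8\le2.91\Bigl(\log\frac{81}{64}+\log(1+\sigma)\Bigr)-1.91\,\sigma.
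\]
The right side is largest at $\sigma=1/1.91$, where it is less than $0.92$.
This proves \eqref{eq:trQ}.

Choose $j$ so that $Q_{jj}$ is the smallest diagonal entry, and define
\[
 p(x)=Q[x]-Q_{jj}-\sum_{i=1}^8x_i(Q_{ii}-Q_{jj}).
\]
Then $p(e_i)=0$ and $p(-e_i)\ge0$. By \eqref{eq:W} and \eqref{eq:trQ}, we also
have $p(w)\ge W_j(w)>0$ on $C_2$. The function $G[(x,1)]-2-p(x)$ is affine.
It vanishes at $e_1,\ldots,e_8$ and equals $-p(v)$ at $v$. Consequently,
\begin{equation}\label{eq:power}
 G[(x,1)]-2=p(x)-\lambda(x)\,p(v).
\end{equation}

Suppose that $(x,1)\in\Min G$ and $x\notin V$. Then $x$ lies outside the
simplex, so one of its barycentric coordinates is negative. The reflections
in the roots joining two vertices are automorphisms of $(Z,P_2)$. They
preserve the layers and generate all permutations of the nine vertices.
The argument above applies equally to the transform of $G$ by such an
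automorphism, so we may assume that $\lambda(x)<0$. Now \eqref{eq:firstlayer}
and \eqref{eq:near} give $|x|^2<3$, and hence $p(x)\ge0$. Since $p(v)>0$,
formula \eqref{eq:power} gives $G[(x,1)]>2$, a contradiction. Thus
$\Min G\subset\Min P_2$, and the proof is complete.
\end{proof}

\section{Global comparison and consequences}\label{sec:global}

We now combine Theorem~\ref{thm:spacing} and Proposition~\ref{prop:perfect}
with the two classical inequalities of Section~\ref{sec:strategy}. The energy
estimates then follow by comparing the first nonzero terms of the series.

\subsection{The bound for Hermite's constant}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We assume both (R) and $\gamma_{10}\ge\gamma_*$, and derive a contradiction.
By Proposition~\ref{prop:perfect}, every perfect form of rank nine and
determinant at most $45/32$ is isometric to $P_1$ or $P_2$.

Let $L$ attain $\gamma_{10}$, with $\min L=2$ and $\det L=D$. Then
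$\gamma_{10}=2D^{-1/10}$, so
\begin{equation}\label{eq:D}
 D\le\Bigl(\frac{45}{64}\Bigr)^{5/4}<\frac{165}{256}.
\end{equation}
For a primitive vector $u\in L^*$, the section $L\cap u^\perp$ has
determinant $D|u|^2$. Let $u$ be a shortest nonzero vector of $L^*$, and put
$M=L\cap u^\perp$. Then $M$ has the least determinant among the sublattices
of rank nine. Since $\gamma(L^*)\le\gamma_{10}$,
\[
 \det M=D|u|^2\le D\cdot\gamma_{10}D^{-1/10}=2D^{4/5}\le\frac{45}{32}.
\]

Represent $M$ by a form $G$, and let $P$ be the perfect form of
Lemma~\ref{lem:voronoi}. As $\det P\le45/32$, we may choose the basis so that
$P\in\{P_1,P_2\}$. Write $G=(Q,y,H)$. By \eqref{eq:trace} and
\eqref{eq:traceformula}, we have $\tr Q^{-1}+1/H\le9$. Theorem~\ref{thm:spacing}
therefore gives
\begin{equation}\label{eq:lower}
 H\det M\ge\frac{55}{64}.
\end{equation}

Let $N\subset M$ be the layer $k=0$. It is primitive in $L$, and
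$\det N=\det M/H$. The orthogonal projection of $L$ to $N^\perp$ is a planar
lattice of determinant $D/\det N$. Since $\gamma_2^2=4/3$, it has a nonzero
vector whose squared length $m$ satisfies $m^2\le4D/(3\det N)$. Together with
$N$, a preimage of this vector generates a sublattice of rank nine and
determinant $m\det N$. The choice of $M$ implies $m\ge H$. Hence
\[
 H\det M=H^2\det N\le\frac43D<\frac{55}{64},
\]
by \eqref{eq:D}. This contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
By Theorem~\ref{thm:reduction} and (R), we have $\gamma_{10}<\gamma_*$. So
every lattice packing has center density less than
$(\gamma_*/4)^5=\frac1{32}(64/45)^{5/8}$. This number is less than $5/128$,
the center density of $\XB$, because $(16/25)^4<(45/64)^5$.
\end{proof}

\subsection{Theta and Epstein energies}
We use one bound for both competitors. For $0<q\le1/4$,
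\begin{equation}\label{eq:tail}
 \sum_{m\in\Z^{10},\ |m|^2\ge4}q^{|m|^2}
 \le(4q)^4\Bigl(\sum_{k\in\Z}4^{-k^2}\Bigr)^{10}
 \le256\cdot1.51^{10}\,q^4\le16000\,q^4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
By Theorem~\ref{thm:reduction} and (R), each of $L$ and $L^*$ contains two
opposite nonzero vectors of squared length less than $\gamma_*$.

For (1), the nonzero differences in $\XB$ have the form $tm$, with
$m\in\Z^{10}$, $|m|^2\ge4$ and $4t^2=\muB$. If $\alpha\ge1$, then
$q=e^{-\pi\alpha\muB/4}<1/4$. Thus \eqref{eq:tail} gives
\[
 \Th(\alpha,\XB)-1\le16000\,e^{-\pi\alpha\muB},\qquad
 \Th(\alpha,L)-1\ge2e^{-\pi\alpha\gamma_*}.
\]
The assertion follows from $\muB-\gamma_*>1/800$.

For (2), let $\mathcal C$ be the set of $24$ words defining $\XH$, and put
\[
 S(m)=\Bigl(\frac1{24}\sum_{c\in\mathcal C}(-1)^{m\cdot c}\Bigr)^2\in[0,1].
\]
Here $t^{-2}=\muH$, and Poisson summation gives
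\[
 \alpha^5\,\Th(\alpha,\XH)=\sum_{m\in\Z^{10}}S(m)\,e^{-\pi\muH|m|^2/(4\alpha)}.
\]
If $1\le|m|^2\le3$, then $m$ has exactly $|m|^2$ odd entries. For one or
three odd entries, a row and its negative cancel in $S(m)$. For two odd
entries, $S(m)$ vanishes because the columns of a Hadamard matrix are
orthogonal. Using \eqref{eq:tail}, and Poisson summation for $L$, we obtain
for $\alpha\le1$
\[
 \alpha^5\Th(\alpha,\XH)-1\le16000\,e^{-\pi\muH/\alpha},\qquad
 \alpha^5\Th(\alpha,L)-1\ge2e^{-\pi\gamma_*/\alpha}.
\]
The assertion follows from $\muH-\gamma_*>1/36$.

For (3), the number of $m\in\Z^{10}$ with $|m|^2=n\ge4$ is at most
$(2\sqrt n+1)^{10}\le5^{10}(n/4)^5$. For $s\ge10$, it follows that
\[
 E(\XB,s)\le5^{10}\muB^{-s}\sum_{n\ge4}\Bigl(\frac4n\Bigr)^{s-5}
 \le5^{10}\muB^{-s}\Bigl(1+\frac4{s-6}\Bigr)\le2\cdot5^{10}\muB^{-s}.
\]
We conclude by $E(L,s)\ge2\gamma_*^{-s}$ and $\log(\muB/\gamma_*)>3/5000$.

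In the ranges listed at the end of the theorem, the factors in (1)--(3) are
less than one, because $\log8000<9$ and $10\log5<16.1$.
\end{proof}

These comparisons exclude lattices. They do not assert that $\XB$ or $\XH$ is
a minimizer, and they say nothing about intermediate scales.

\appendix

\section{Verification of the finite inequalities}\label{app:finite}

We separate the scalar inequalities, which are part of our proofs, from
statement (R), which is not.

\subsection{Scalar inequalities}
Table~\ref{tab:scalar} lists the evaluations used above. Each is a rational
comparison or involves only logarithms and roots of rational numbers.

\begin{table}[ht]\centering
\caption{Scalar inequalities and where they are used.}\label{tab:scalar}
\begin{tabular}{@{}ll@{}}\toprule
Inequality&Use\\\midrule
$\psi(1.86)>0.1582$, \ $\chi(1.86)<0.3977$&\eqref{eq:chipsi}\\
$\psi(2.61)>0.3424$, \ $\chi(2.61)<0.9932$&\eqref{eq:chipsi}, Lemma~\ref{lem:eigen}\\
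$\log(45/32)<0.341$&Lemma~\ref{lem:eigen}\\
$2(7/8)^8<0.688<32/45$&Lemma~\ref{lem:eigen}, \ $\ell_0(2)<0$\\
$7\log\bigl((8-1/1.86)/7\bigr)-\log1.86<-0.172$&Proposition~\ref{prop:cover}\\
$\log(405/176)+8\log(81/88)<0.1704$&$\ell_0(\beta_0)<0.171$\\
$2.91\bigl(\log(81/64)+\log(291/191)\bigr)<1.92$&\eqref{eq:trQ}\\
$(16/25)^4<(45/64)^5<(165/256)^4$&Theorem~\ref{thm:packing}, \eqref{eq:D}\\
$\gamma_*<2.090023$, \ $\muB>2.091279$, \ $\muH>2.1184$&Theorem~\ref{thm:energy}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The remaining check}\label{app:R}
Let $G$ run over integral Gram matrices of the forms in the list of
\cite{DvW}. Statement (R) holds if and only if the integer inequality
\begin{equation}\label{eq:check}
 2^{14}\det G>45\,(\min G)^9
\end{equation}
holds for all of them except the two with $272$ and $258$ minimal vectors.
By Proposition~\ref{prop:perfect}, it makes no difference whether one tests
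all perfect forms or only the extreme ones. No new enumeration is needed.

We have not carried out this test. The ranking in \cite{MT} is evidence for
its outcome but cannot replace it: in dimension seven, the same table omits
the extreme lattice $E_7^*$, whose density $0.2157\ldots$ slightly exceeds the
listed second value $0.2143$. For (R) to fail, the search in dimension nine
must have missed a lattice more than $3\%$ denser than $K_9^2$.

\begin{thebibliography}{99}

\bibitem{Best} M.~R. Best, Binary codes with a minimum distance of four,
\emph{IEEE Trans. Inform. Theory} 26 (1980), 738--742.

\bibitem{CK} H.~Cohn and A.~Kumar, Counterintuitive ground states in
soft-core models, \emph{Phys. Rev. E} 78 (2008), 061113.

\bibitem{CKMRV1} H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko and
M.~Viazovska, The sphere packing problem in dimension 24, \emph{Ann. of
Math.} 185 (2017), 1017--1033.

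\bibitem{CKMRV2} H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko and
M.~Viazovska, Universal optimality of the $E_8$ and Leech lattices and
interpolation formulas, \emph{Ann. of Math.} 196 (2022), 983--1082.

\bibitem{CKS} H.~Cohn, A.~Kumar and A.~Sch\"urmann, Ground states and formal
duality relations in the Gaussian core model, \emph{Phys. Rev. E} 80 (2009),
061116.

\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere Packings,
Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{DSV} M.~Dutour Sikiri\'c, A.~Sch\"urmann and F.~Vallentin,
Inhomogeneous extreme forms, \emph{Ann. Inst. Fourier} 62 (2012), 2227--2255.

\bibitem{DvW} M.~Dutour Sikiri\'c and W.~van Woerden, The lattice packing
problem in dimension 9 by Voronoi's algorithm, arXiv:2508.20719.

\bibitem{Hales} T.~C. Hales, A proof of the Kepler conjecture, \emph{Ann. of
Math.} 162 (2005), 1065--1185.

\bibitem{LW3} S.~Luo and J.~Wei, On Sarnak--Str\"ombergsson conjecture,
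arXiv:2609.17356.

\bibitem{LW4} S.~Luo and J.~Wei, On minima of theta and Epstein zeta
functions in dimension four, arXiv:2609.37615.

\bibitem{MT} \'E.~Marcotte and S.~Torquato, An efficient linear programming
algorithm to generate the densest lattice sphere packings, \emph{Phys. Rev.
E} 87 (2013), 063303; arXiv:1304.5003.

\bibitem{Mar} J.~Martinet, \emph{Perfect Lattices in Euclidean Spaces},
Springer, 2003.

\bibitem{Mordell} L.~J. Mordell, Observation on the minimum of a positive
quadratic form in eight variables, \emph{J. London Math. Soc.} 19 (1944),
3--6.

\bibitem{OpenAI} OpenAI, Universal optimality of the triangular lattice,
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Park} J.~Park, Hadamard configurations and sharp cubic-period bounds
for stealth in dimensions 10, 11, and 12, arXiv:2611.06148.

\bibitem{SS} P.~Sarnak and A.~Str\"ombergsson, Minima of Epstein's zeta
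function and heights of flat tori, \emph{Invent. Math.} 165 (2006), 115--151.

\bibitem{Sch} A.~Sch\"urmann, \emph{Computational Geometry of Positive
Definite Quadratic Forms}, Amer. Math. Soc., 2009.

\bibitem{SV} A.~Sch\"urmann and F.~Vallentin, Local covering optimality of
lattices: Leech lattice versus root lattice $E_8$, \emph{Int. Math. Res.
Not.} 2005, no.~32, 1937--1955.

\bibitem{Via} M.~Viazovska, The sphere packing problem in dimension 8,
\emph{Ann. of Math.} 185 (2017), 991--1015.

\bibitem{Vor} G.~Voronoi, Sur quelques propri\'et\'es des formes quadratiques
positives parfaites, \emph{J. Reine Angew. Math.} 133 (1908), 97--178.

\bibitem{Zub} N.~Zubrilina, Improved lattice-packing bounds in small
dimensions, arXiv:2610.35830.

\end{thebibliography}

\end{document}
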